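\documentclass[12pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{definition}[para]{Definition}
\newtheorem{definitions}[para]{Definitions}
\newtheorem{remark}[para]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}
\newtheorem{corollary}[para]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{introcor}{Corollary}
\numberwithin{equation}{para}

\newcommand\HH{{\mathbb H}}
\newcommand\ZZ{{\mathbb Z}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\dvg}{div}

\title{Small Margulis numbers bound volume: a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
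Shalen proved that for each $\lambda<\log3$, the orientable hyperbolic
$3$-manifolds for which $\lambda$ is not a Margulis number have bounded
volume, and he gave an explicit bound when $\lambda<(\log3)/2$. I deduce both
results from one short argument. It uses neither the $\log3$ Theorem, nor
tameness, density or limits of Kleinian groups; their place is taken by the
fact that a finite graph with more edges than vertices contains a cycle. The
resulting bound,
$$\frac{6\pi}{\log3-\lambda}\,\log\frac6{\log3-\lambda},$$
is explicit for every $\lambda<\log3$. For $\lambda<(\log3)/2$ it may be
replaced by $10.3$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper $M=\HH^3/\Gamma$ is a complete, orientable hyperbolic
$3$-manifold, possibly of infinite volume. Thus $\Gamma\cong\pi_1(M)$ is a
discrete, torsion-free group of orientation-preserving isometries. Distance is
denoted by $d$, and logarithms are natural.

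\begin{definition}
A number $\lambda>0$ is a {\it Margulis number} for $M$ if any two elements
of $\Gamma$ which move a common point of $\HH^3$ by less than $\lambda$
commute. The {\it optimal Margulis number} $\mu(M)$ is the infimum of
$\max(d(P,xP),d(P,yP))$ over all $P\in\HH^3$ and all non-commuting
$x,y\in\Gamma$. Thus $\mu(M)<\lambda$ exactly when $\lambda$ is not a
Margulis number for $M$.
\end{definition}

Meyerhoff \cite{meyerhoff} showed that $\mu(M)\ge0.104$ for every $M$.
Larger lower bounds are known under extra hypotheses: $0.286$ for Haken
manifolds \cite{haken}, $0.29$ with finitely many exceptions \cite{generic},
and $\log3$ in infinite volume. A summary may be found in
\cite[Theorem 1.5]{fps}. The last of these bounds comes from the $\log3$
Theorem, which says that one of the two generators of a discrete free group of
rank $2$ moves any given point by at least $\log3$. That theorem was proved
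using Patterson--Sullivan measures \cite{paradoxical}, \cite{accs} and, in its
general form \cite[Theorem 4.1]{surgery}, the tameness and density theorems.

In \cite{shalen}, Shalen showed that an upper bound below $\log3$ for $\mu(M)$
gives an upper bound for $\vol M$. The purpose of this paper is to give a
simpler proof of his two main results. The first appears below as Corollary
\ref{cor A}. The existence of $V_\lambda$ is \cite[Theorem A]{shalen}, where
no value for it is obtained.

\begin{TheoremA}
If $\mu(M)<\lambda<\log3$, then
$$\vol M<V_\lambda:=\frac{6\pi}{\log3-\lambda}\,\log\frac6{\log3-\lambda}.$$
\end{TheoremA}

The second appears as Corollary \ref{cor B}. The inequality between its outer
terms is \cite[Theorem B]{shalen}.

\begin{TheoremB}
If $\mu(M)<\lambda<(\log3)/2$, then
$$\vol M<10.3<\lambda\bigg(6+\frac{880}{\log3-2\lambda}
\log\frac1{\log3-2\lambda}\bigg).$$
\end{TheoremB}

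As in \cite{shalen}, bounds follow for the rank of $\pi_1(M)$ and for the
index of a two-generator subgroup (Corollary \ref{cor rank}). The method also
improves Meyerhoff's constant, as I will show in Corollary \ref{cor constant}.

\begin{introcor}
The number $0.23$ is a Margulis number for every orientable hyperbolic
$3$-manifold.
\end{introcor}

(The best possible constant is conjectured in \cite{ghht} to be
$0.774\ldots$.)

Shalen's two theorems have separate proofs. He reduces Theorem A to the
$\log3$ Theorem by passing to algebraic and geometric limits. For Theorem B he
bounds the length of a relation between $x$ and $y$, by a packing argument
which requires $\lambda<(\log3)/2$ and a count of words in cosets of an
abelian subgroup. Adapting a method of Cooper \cite{cooper}, he then spans the
relation by a piecewise geodesic $2$-complex and bounds the volume by its
area.

The idea of the present proof is to ignore the length of the relation and to
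control only its diameter in $\HH^3$. In Section \ref{count section} I draw
the Cayley graph of $x$ and $y$ on the orbit of $P$, and count its vertices
and edges in a ball of radius $R$ with variable center. If $\lambda<\log3$ and
$R$ is large enough, the edges outnumber the vertices on average, so some ball
contains a cycle. As the ball is convex, the corresponding relation already
holds in its image in $M$. In Section \ref{volume section} I show that
$\vol M$ is then at most the volume of the ball plus half the area of its
boundary. It remains only to choose $R$, which is done in Section
\ref{final section}. Section \ref{prelim} contains the classical topology that
will be needed.

The averaging in Section \ref{count section} is an instance of the mass
transport principle (see \cite{bs}), and is analogous to the inequality for
independent generators of a pseudogroup in the work of Gaboriau, Levitt and
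Paulin \cite{glp}, \cite{levitt}. I know of no earlier application of it to
Margulis numbers. The topological step, Proposition \ref{complement}, is due
in substance to Shalen \cite[Proposition 6.2 and Lemma 6.3]{shalen}. It is the
part of his argument that I keep, and the proof given here is a condensed form
of his. The divergence estimate in Proposition \ref{volume} is a version of an
isoperimetric inequality of Agol and Liu \cite[Lemma 4.4]{al}, which Shalen
also uses. No result of \cite{shalen} is assumed.

\section{Topological preliminaries}\label{prelim}

Manifolds are smooth. An irreducible $3$-manifold is understood to be
connected and orientable. A closed orientable surface in a $3$-manifold is
{\it incompressible} if each of its components is $\pi_1$-injective and is not
a sphere. Cutting an irreducible manifold along such a surface gives
irreducible, $\pi_1$-injective pieces. By the sphere theorem, a compact
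irreducible manifold is aspherical if its boundary is non-empty or its
fundamental group is infinite. The hyperbolic manifold $M$ is irreducible.

\begin{para}\label{facts}
I will use the following classical theorems. In (c)--(e), the manifolds $Q$,
$Y$, $K$ and $C$ are compact and irreducible, with non-empty boundary.
\begin{enumerate}[(a)]
\item (Scott \cite{scott}.) A finitely generated subgroup of the fundamental
group of an orientable $3$-manifold is the fundamental group of a compact
orientable $3$-manifold.
\item (Magnus \cite{magnus}.) A two-generator group is free if it has a finite
presentation with at least two more generators than relators.
\item (Jaco--Shalen \cite[p.~138]{js}, Johannson \cite{johannson}.) There is a
compact $3$-dimensional submanifold $\Sigma\subset\inter Q$, possibly empty or
disconnected, which is bounded by tori incompressible in $Q$, and into which
every $\pi_1$-injective map $T^2\to Q$ can be homotoped.
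\item (\cite[\S1]{waldhausen}, \cite[Lemma 6.5]{hempel}.) Let
$F\subset\inter Q$ be a closed incompressible surface. Any map $f:Y\to Q$ with
$f(\partial Y)\cap F=\emptyset$ can be homotoped rel $\partial Y$ so that it
is transverse to $F$ and $f^{-1}(F)$ is incompressible.
\item (Waldhausen; see \cite[Theorem 13.6]{hempel}.) If $\partial K$ is
incompressible, then a $\pi_1$-injective map
$(K,\partial K)\to(C,\partial C)$ is homotopic, through maps of pairs, to a
covering map or to a map into $\partial C$.
\end{enumerate}
\end{para}

\begin{para}\label{fill}
For a compact, connected $3$-dimensional submanifold $N$ of $M$, let
$\widehat N$ denote the union of $N$ with those components of $M-N$ which lie
in embedded $3$-balls. Then $\widehat N$ is compact. It is also irreducible: a
sphere in $\inter\widehat N$ bounds a ball in $M$, and any component of
$M-\widehat N$ meeting that ball would lie inside it, contrary to the
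definition.
\end{para}

\begin{definitions}
A path-connected set $A\subset M$ is {\it elementary} if the image of
$\pi_1(A)\to\pi_1(M)$ is abelian. It {\it carries a relation} if there are
elements $a,b\in\pi_1(A)$ whose images in $\pi_1(M)$ do not commute, and a
non-trivial reduced word $W$ in two letters, such that $W(a,b)=1$ in
$\pi_1(A)$.
\end{definitions}

The next two lemmas are well known. For the second, compare
\cite[Theorem VI.4.1]{js}.

\begin{lemma}\label{tori}
Every embedded torus $T\subset M$ bounds an elementary submanifold $J_T$ which
has finite volume and is a closed subset of $M$.
\end{lemma}

\begin{proof}
If $T$ is compressible, compressing it gives a sphere, which bounds a ball.
Hence $T$ bounds either a solid torus or a compact region inside a ball.
Otherwise $\pi_1(T)$ is a parabolic subgroup of rank $2$, so $T$ is homotopic
into the boundary torus $T'$ of a cusp neighborhood, which may be chosen
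disjoint from $T$. By \ref{fill} the homotopy lies in a compact irreducible
submanifold, so $T$ and $T'$ cobound a product
\cite[Proposition 5.4]{waldhausen}. Take $J_T$ to be the union of this product
with the cusp neighborhood.
\end{proof}

\begin{lemma}\label{core}
Let $Q$ be a compact irreducible $3$-manifold with $\partial Q\ne\emptyset$,
and let $H\le\pi_1(Q)$ be a two-generator group which is not free. Then
$H\cong\pi_1(Y)$, where $Y$ is compact and irreducible and $\partial Y$ is a
non-empty union of incompressible tori.
\end{lemma}

\begin{proof}
Since $Q$ has the homotopy type of an aspherical $2$-complex, $H$ is
torsion-free and $H_3(H;\ZZ)=0$. As $H$ is not free, it is not cyclic, and by
Grushko's theorem it is not a non-trivial free product. By \ref{facts}(a) and
the prime decomposition theorem, $H\cong\pi_1(Y)$ with $Y$ compact and
irreducible. The boundary of $Y$ is non-empty because $H_3(H;\ZZ)=0$. It
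contains no sphere because $Y$ is not a ball, and it is incompressible because
a compressing disk would make $H$ cyclic or a free product.

Now $Y$ is homotopy equivalent to a finite $2$-complex with one vertex, so $H$
has a presentation with $1-\chi(Y)$ more generators than relators. By
\ref{facts}(b) we have $\chi(\partial Y)=2\chi(Y)\ge0$. Hence $\partial Y$
consists of tori.
\end{proof}

\section{Margulis numbers and relations in a ball}\label{count section}

\begin{para}\label{caps}
Fix $R>0$. For $0\le h\le R$, let $c(h)$ be the volume of the cap cut from a
ball of radius $R$ in $\HH^3$ by a plane at distance $h$ from the center. To
compute it, use cylindrical coordinates $(r,\theta,t)$ about the diameter
perpendicular to the plane. The volume element is
$\sinh r\cosh r\,dr\,d\theta\,dt$, and the ball is given by
$\cosh r\cosh t<\cosh R$. Thus
\begin{equation}\label{cap}
c(h)=\pi\int_h^R\Big(\frac{\cosh^2R}{\cosh^2t}-1\Big)dt
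=\pi\big((\tanh R-\tanh h)\cosh^2R-R+h\big).
\end{equation}
The function $c$ is strictly decreasing. The ball has volume
$2c(0)=\pi(\sinh2R-2R)$. Two such balls with centers $2h$ apart intersect in a
union of two caps, of total volume $2c(h)$.

Given $\lambda>0$, I will say that $R$ is {\it admissible for $\lambda$} if
$R>\lambda/2$ and $2c(\lambda/2)\ge c(0)$. By (\ref{cap}), the latter
condition reads
\begin{equation}\label{admissible}
\big(\tanh R-2\tanh(\lambda/2)\big)\cosh^2R\ \ge\ R-\lambda.
\end{equation}
This holds for all large $R$ as soon as $2\tanh(\lambda/2)<1$, that is, as
soon as $\lambda<\log3$.
\end{para}

\begin{proposition}\label{count}
If $\mu(M)<\lambda$ and $R$ is admissible for $\lambda$, then some open metric
ball of radius $R$ in $M$ carries a relation.
\end{proposition}

\begin{proof}
Choose non-commuting elements $x,y\in\Gamma$ which move a point $P\in\HH^3$ by
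less than $\lambda$, and let $B$ be the open ball of radius $R$ about $P$.
Consider the graph with vertex set $\Gamma$ which has an edge from $\gamma$ to
$\gamma s$ for each $\gamma\in\Gamma$ and $s\in\{x,y\}$. For $z\in\HH^3$, let
$G_z$ be the finite subgraph spanned by the vertices $\gamma$ with
$d(z,\gamma P)<R$. Its numbers of vertices and edges are
$$v(z)=\sum_{\gamma\in\Gamma}\mathbf 1_B(\gamma^{-1}z),\qquad
e(z)=\sum_{\gamma\in\Gamma}
\big(\mathbf 1_{B\cap xB}+\mathbf 1_{B\cap yB}\big)(\gamma^{-1}z).$$
Integrating over a fundamental domain $D$ for $\Gamma$, we find
$$\int_De=\vol(B\cap xB)+\vol(B\cap yB)>4c(\lambda/2)\ge2c(0)=\vol B
=\int_Dv.$$
Hence $e(z)>v(z)$ for some $z$, and $G_z$ contains a cycle
$\gamma_0,\gamma_1,\ldots,\gamma_n=\gamma_0$.

The edges of this cycle spell a non-trivial reduced word $W$ with $W(x,y)=1$.
Both letters occur in $W$, since $x$ and $y$ have infinite order. Let $\alpha$
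and $\beta$ be the loops in $M$ obtained by projecting the geodesic segments
from $P$ to $xP$ and to $yP$. The closed geodesic polygon with vertices
$\gamma_0P,\ldots,\gamma_nP$ projects to the loop $W(\alpha,\beta)$. By
convexity, this polygon lies in the open ball of radius $R$ about $z$, and it
contracts there. The image $O$ of that ball is an open metric ball of radius
$R$ in $M$. It contains $\alpha$ and $\beta$, and $W([\alpha],[\beta])=1$ in
$\pi_1(O)$. The images of $[\alpha]$ and $[\beta]$ in $\pi_1(M)$ are $x$ and
$y$, so $O$ carries a relation.
\end{proof}

\begin{remark}
Although it will not be needed, the same count proves the $\log3$ Theorem, and
the $\log(2k-1)$ Theorem of \cite{accs}, \cite{surgery}. If $x_1,\ldots,x_k$
freely generate a discrete group and $d_i=d(P,x_iP)$, then every $G_z$ is a
forest, so that $\sum c(d_i/2)\le c(0)$ for all large $R$. As $R\to\infty$ we
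have $c(h)/c(0)\to1-\tanh h$, and therefore $\sum1/(1+e^{d_i})\le1/2$.
\end{remark}

\section{From a relation in a ball to a volume bound}\label{volume section}

\begin{proposition}\label{complement}
Suppose that a compact, connected $3$-dimensional submanifold $N$ of $M$
carries a relation. Then $\vol M<\infty$, and every component of $M-N$ is
elementary.
\end{proposition}

\begin{proof}
Set $Q=\widehat N$. Each component of $M-N$ lies in a $3$-ball or is a
component of $M-Q$. If $\partial Q=\emptyset$ then $Q=M$ and we are done, so
assume that $\partial Q\ne\emptyset$.

Since $Q\supset N$, it carries a relation, say between $a,b\in\pi_1(Q)$. The
group $H=\langle a,b\rangle$ has non-abelian image in $\pi_1(M)$. It is not
free, because any two generators of a non-abelian free group form a basis. Let
$Y$ be given by Lemma \ref{core}. As $Q$ is aspherical, the inclusion
$H\to\pi_1(Q)$ is induced by a map $f:Y\to Q$. Let $\Sigma$ be given by
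\ref{facts}(c). After a homotopy we have $f(\partial Y)\subset\inter\Sigma$.
By \ref{facts}(d) we may also suppose that $f$ is transverse to
$\partial\Sigma$ and that $f^{-1}(\partial\Sigma)$ is incompressible.

Let $Q_0$ be obtained from $Q$ by deleting the components of $Q-\Sigma$ that
meet $\partial Q$. It is a compact manifold containing $\Sigma$, and its
boundary consists of tori. I claim that $f$ is homotopic into $Q_0$. Let $C$
be the closure of a deleted component, and let $K$ be a component of
$f^{-1}(C)$. Since $K$ misses the non-empty set $\partial Y$, its boundary is
a non-empty union of components of $f^{-1}(\partial\Sigma)$. Both $K$ and $C$
arise by cutting along incompressible surfaces. They are therefore
irreducible, and $f|K:(K,\partial K)\to(C,\partial C)$ is $\pi_1$-injective.
Now $f(\partial K)$ misses the components of $\partial C$ that lie in
$\partial Q$, so $f|K$ is not homotopic through maps of pairs to a covering.
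By \ref{facts}(e) it is homotopic into $\partial C$ through maps of pairs, and
hence also rel $\partial K$. The new image of $K$ is connected, so it lies in
$\partial\Sigma\subset Q_0$. Doing this for every $C$ and $K$ proves the
claim.

The component $Q_1$ of $Q_0$ that now contains $f(Y)$ is not elementary. For
each component $T$ of $\partial Q_1$, the submanifold $J_T$ of Lemma
\ref{tori} therefore cannot contain $Q_1$, and must lie on the other side of
$T$. It follows that $M=Q_1\cup\bigcup_TJ_T$. Hence $\vol M<\infty$, and each
component of $M-Q$ lies in some $J_T$ and is elementary.
\end{proof}

\begin{proposition}\label{volume}
If an open metric ball of radius $R$ in $M$ carries a relation, then
$$\vol M\le\pi(e^{2R}-2R-1).$$
\end{proposition}

\begin{proof}
Let $\rho:M\to[0,\infty)$ be the distance from the center of the ball. The two
loops and the null-homotopy giving the relation have compact images. Hence
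some compact, connected $3$-dimensional submanifold $N\subset\{\rho<R\}$
carries a relation, and Proposition \ref{complement} applies to $N$.

Let $U$ be a component of $M-N$, and $\widetilde U$ a component of its
preimage in $\HH^3$. The stabilizer of $\widetilde U$ in $\Gamma$ is abelian,
so it fixes a point at infinity. Take this point to be $\infty$ in the upper
half-space model, with height coordinate $t$. The vector field
$-t\,\partial/\partial t$ has length $1$ and divergence $2$, and is invariant
under every isometry fixing $\infty$. It therefore descends to $U$. In this
way we obtain a unit vector field $X$ on $M-N$ with $\dvg X=2$.

For $\delta>0$ and $L>R+\delta$, let $u$ be the continuous function of $\rho$
which equals $1$ on $[R+\delta,L]$, vanishes outside $[R,L+1]$, and is linear
on the two remaining intervals. Then $u$ is Lipschitz, with compact support in
$M-N$. The divergence theorem gives
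$2\int u=-\int\langle\nabla u,X\rangle\le\int|\nabla u|$, and so
$$2\vol\{R+\delta\le\rho\le L\}\le
\delta^{-1}\vol\{R\le\rho\le R+\delta\}+\vol\{\rho\ge L\}.$$
The last term tends to $0$ as $L\to\infty$, because $\vol M<\infty$. Let
$\omega(r)=\pi(\sinh2r-2r)$ be the volume of a ball of radius $r$ in $\HH^3$.
The set $\{r\le\rho\le r'\}$ lies in the image of a spherical shell in $\HH^3$
with radii $r$ and $r'$, so its volume is at most $\omega(r')-\omega(r)$.
Hence
$$\vol M\le\omega(R+\delta)+\frac{\omega(R+\delta)-\omega(R)}{2\delta}.$$
Letting $\delta\to0$ gives
$\vol M\le\omega(R)+\omega'(R)/2=\pi(e^{2R}-2R-1)$.
\end{proof}

\section{An explicit bound for $\vol M$ when $\mu(M)<\log3$, and its
consequences}\label{final section}

\begin{theorem}\label{main}
If $\mu(M)<\lambda$, and if $R>\lambda/2$ satisfies {\rm(\ref{admissible})},
then
$$\vol M\le\pi(e^{2R}-2R-1).$$
\end{theorem}

\begin{proof}
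Combine Propositions \ref{count} and \ref{volume}.
\end{proof}

Since an admissible $R$ exists for every $\lambda<\log3$, this already gives
Theorem A in Shalen's form. The corollaries below come from particular choices
of $R$.

\begin{corollary}\label{cor A}
If $\mu(M)<\lambda<\log3$ and $\epsilon=\log3-\lambda$, then
$\vol M<(6\pi/\epsilon)\log(6/\epsilon)$.
\end{corollary}

\begin{proof}
Set $A=6/\epsilon>5$ and $\ell=\log A>1$, and define $R$ by $e^{2R}=A\ell$.
Then $e^{2R}>5$, so $R>\lambda/2$. On $[0,\log3]$ the function $2\tanh(t/2)$
has derivative at least $3/4$, and its value at $\log3$ is $1$. Hence
$2\tanh(\lambda/2)\le1-3\epsilon/4$, and the left side of (\ref{admissible})
is at least
$$\frac{3\epsilon}4\cosh^2R-\frac{1+e^{-2R}}2
>\frac{9\ell}8-\frac35>\ell-\frac12\ge\frac{\ell+\log\ell}2=R.$$
Theorem \ref{main} now gives $\vol M<\pi e^{2R}=\pi A\ell$.
\end{proof}

\begin{corollary}\label{cor B}
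If $\mu(M)<\lambda<(\log3)/2$ and $\beta=1/(\log3-2\lambda)$, then
$$\vol M<10.3<\lambda(6+880\beta\log\beta).$$
\end{corollary}

\begin{proof}
Set $\lambda_0=(\log3)/2$, so that $2\tanh(\lambda_0/2)=4-2\sqrt3$. The radius
$R=0.9$ is admissible for $\lambda_0$: the left side of (\ref{admissible})
exceeds $(0.716-0.536)\cdot2.05=0.369$, while the right side is less than
$0.351$. As $\mu(M)<\lambda_0$, Theorem \ref{main} gives
$\vol M\le\pi(e^{1.8}-2.8)<10.3$.

Meyerhoff's bound $\mu(M)\ge0.104$ \cite{meyerhoff} shows that
$\lambda>0.104$, and hence that $\beta>1.12$. Therefore
$\lambda(6+880\beta\log\beta)>0.104\,(6+880\cdot1.12\cdot\log1.12)>12$.
\end{proof}

The last two corollaries use the theorem of Gabai, Meyerhoff and Milley
\cite{gmm}, \cite{milley} that every orientable hyperbolic $3$-manifold has
volume at least $V_0=0.94\ldots$, the volume of the Weeks manifold.

\begin{corollary}\label{cor rank}
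If $\mu(M)<\lambda<\log3$, then $\pi_1(M)$ has a rank-$2$ subgroup of index at
most $V_\lambda/V_0$, and the rank of $\pi_1(M)$ is at most
$2+\log_2(V_\lambda/V_0)$. If $\lambda<(\log3)/2$, then $V_\lambda$ may be
replaced by $10.3$.
\end{corollary}

\begin{proof}
Let $x,y\in\Gamma$ be non-commuting elements which move a common point by less
than $\lambda$. The covering $\widetilde M=\HH^3/\langle x,y\rangle$ also has
$\mu(\widetilde M)<\lambda$, so Corollaries \ref{cor A} and \ref{cor B} bound
its degree $\vol\widetilde M/\vol M$ as claimed. Adjoining a new element to a
subgroup of finite index at least halves the index, and the bound on the rank
follows.
\end{proof}

\begin{corollary}\label{cor constant}
Every orientable hyperbolic $3$-manifold $M$ has $\mu(M)\ge0.23$.
\end{corollary}

\begin{proof}
The radius $R=0.34$ is admissible for $\lambda=0.23$, as the left side of
(\ref{admissible}) exceeds $(0.3274-0.2290)\cdot1.12>0.11$. If $\mu(M)<0.23$,
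Theorem \ref{main} would give $\vol M\le\pi(e^{0.68}-1.68)<0.93<V_0$.
\end{proof}

\end{document}
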